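\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rec}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{Arbitrary Motion Laws for Kinematic Vortices in a Thin Film Driven by a Constant Current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent Ginzburg-Landau model of a homogeneous thin film that carries a constant current between two normal leads, with no magnetic field. At every temperature below the critical one, cutting a set of arbitrarily small area out of a given rectangle suffices to produce any finite-dimensional dynamics, up to a $C^k$-small error, on an attracting invariant manifold far from the normal state. The positions of any number of kinematic vortices can be made to obey any prescribed motion law in the same sense. In particular, the model has strange attractors, stable periodic states whose vortices trace any given braid, and vortex pairs that appear according to arbitrary binary sequences.
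\end{abstract}

\section{Introduction}

Suppose that a constant current is passed through a thin superconducting film. The film need not settle into a steady state. It can enter a resistive state, in which normal and superconducting currents coexist and vortices are created, move and disappear. Vortices that arise in this way without a magnetic field are called kinematic. We ask how complicated the resistive state can be, and which laws the motion of its vortices can follow.

Most of what is known comes from computation. Periodic phase slips in a wire were found by Kramer and Baratoff \cite{KB}, and kinematic vortices in a strip were simulated in \cite{BMP}. Period doubling and infinite-period bifurcations are reported in \cite{BBK,KGA}. On the rigorous side, Rubinstein, Sternberg and Zumbrun \cite{RSZ} treated the Hopf bifurcation from the normal state in a wire. Peres Hari, Rubinstein and Sternberg \cite{HRS} did so for a rectangular film, under two hypotheses that they checked numerically, and derived a motion law for kinematic vortices. Their solutions are periodic and small. They ended by suggesting that much more varied behavior should be found far from the normal state. Other rigorous work concerns the stability of the normal state \cite{AH}, steady superconducting states \cite{ABGS}, and vortex motion for large Ginzburg-Landau parameter \cite{ST}. We know of no earlier proof of chaos for these equations under a constant current.

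We show that, once the shape of the film may vary, every robust finite-dimensional behavior occurs. Fix the rectangle, the leads, the conductivity and any temperature below the critical one, and let $F$ be any smooth time-periodic vector field in any dimension. We remove a set of small area from the rectangle and apply a suitable constant current. The resulting film has an attracting invariant manifold on which the dynamics is as close to $F$ as we wish, and on which almost all of the sample is fully superconducting (Theorem \ref{main}). The variables governed by $F$ can be taken to be the exact positions of $N$ vortices (Theorem \ref{law}).

The proof has three parts. We show that planar networks of Josephson junctions with one current source can imitate any vector field. We then show that a film with narrow necks imitates the network, with control of all derivatives. Finally, we use some of the phases of the network to steer the zeros of the order parameter near one lead.

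Several ideas are borrowed. Realizing vector fields on invariant manifolds of parabolic equations is a program of Pol\'a\v cik and others; see \cite{DP}, where the nonlinearity is chosen along with the domain. Reductions to ordinary differential equations on domains with thin channels go back to \cite{HV,Mo}. The junction law for a narrow neck is due, at a formal level, to Aslamazov and Larkin \cite{AL}; see \cite{RSS} for rigorous static results on constrictions. The density of products of gradient flows among diffeomorphisms is known \cite{KMP}, and we include a short proof of the version we need. Our removal of crossings by negative springs follows Milton and Seppecher \cite{MS}, and a related universality of spin models appears in \cite{DC}. Runge approximation was used to prescribe the evolution of Gross-Pitaevskii vortices over finite times in \cite{EP}.

Section 2 sets out the equations. Section 3 treats networks, and Section 4 passes from networks to films. In Section 5 we prescribe the vortices and give three examples.

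\section{Formulation of Problem}

Let $\rec=(-L,L)\times(-K,K)$, with leads $\Sigma_\pm=\{\pm L\}\times(-\delta,\delta)$, where $0<\delta<K$. A \emph{film} is a connected Lipschitz domain $\Omega\subset\rec$ whose boundary contains both leads. The order parameter $\Psi$ and the electric potential $\phi$ satisfy
\begin{equation}\label{tdgl}
\Psi_t+i\phi\Psi=\Delta\Psi+(\Gamma-|\Psi|^2)\Psi,\qquad
\sigma\Delta\phi=\nabla\cdot j(\Psi)\quad\text{in }\Omega,
\end{equation}
where $j(\Psi)=\im(\bar\Psi\nabla\Psi)$, with boundary conditions
\begin{equation}\label{bc}
\Psi=0,\ \ \sigma\partial_\nu\phi=\mp I\ \text{ on }\Sigma_\pm,\qquad
\partial_\nu\Psi=\partial_\nu\phi=0\ \text{ elsewhere on }\partial\Omega .
\end{equation}
Here $\Gamma>0$ measures the distance below the critical temperature, $\sigma>0$ is the conductivity and $I$ is the applied current. For $\Omega=\rec$ and $\sigma=1$ this is the problem of \cite{HRS} in zero magnetic field. Since $L,K,\delta$ are arbitrary, we may rescale and assume $\Gamma=1$ in all proofs.

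The equation for $\phi$ is understood in the weak sense:
\begin{equation}\label{weak}
\int_\Omega(\sigma\nabla\phi-j(\Psi))\cdot\nabla v=I\Big(\int_{\Sigma_-}v-\int_{\Sigma_+}v\Big)\quad\text{for all }v\in H^1(\Omega).
\end{equation}
It determines $\phi$ up to a constant. A different choice of constant multiplies $\Psi$ by a phase depending only on $t$, so we regard $\Psi$ and $e^{i\theta}\Psi$ as the same physical state.

Let $A$ be $-\Delta$ with the boundary conditions for $\Psi$, defined through its quadratic form. We work in the phase space $\X=D((1+A)^{3/4})$, which, as shown in Section 4, embeds in $H^1\cap L^\infty$. The problem becomes
\begin{equation}\label{pde}
\Psi_t=-A\Psi+\N(\Psi),\qquad \N(\Psi)=-i\phi\Psi+(1-|\Psi|^2)\Psi .
\end{equation}
The map $\N:\X\to L^2$ is a continuous real polynomial of degree three, so \eqref{pde} defines a smooth local semiflow \cite{He}. We write $\norm{\cdot}_p$ for the $L^p$ norm, $\norm{\cdot}=\norm{\cdot}_2$, and $\T=\R/2\pi\mathbb Z$.

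The dynamics to be realized is $dX/ds=F(X,s)$, where $s\in\T$, $F$ is smooth, and $X$ lies in a bounded open set $D\subset\R^n$. After dilating $X$ and changing $F$ away from $\bar D$, we may assume that
\begin{equation}\label{normal}
\bar D\subset\{|X|<\tfrac18\},\qquad F\cdot X>0\ \text{ for }|X|=\tfrac18,\qquad F=0\ \text{ for }|X|\ge\tfrac14 .
\end{equation}

\section{Analysis of the network model}

Our networks will produce time-periodic gradient flows, so we first check that these are general enough.

\begin{lemma}\label{grad}
For every $k$ and $\e>0$ there are a smooth function $U(q,s)$ on $\R^n\times\T$ and a smooth periodic family of diffeomorphisms $\Theta_s$ of $\R^n$, equal to the identity for $|q|\ge\frac13$, such that $X=\Theta_s(q)$ transforms $dq/ds=-\nabla_qU$ into $dX/ds=F_1(X,s)$, with $\norm{F_1-F}_{C^k}<\e$.
\end{lemma}

\begin{proof}
All vector fields in this proof have compact support in $\{|q|<\frac13\}$. Let $\mathcal G$ be the group generated by the flows of gradients of functions supported there. By the Trotter and commutator product formulas, the fields whose flows lie in the $C^\infty$ closure of $\mathcal G$ form a Lie algebra. It contains every field, because
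\[
2D^2b\,\nabla a=[\nabla a,\nabla b]+\nabla(\nabla a\cdot\nabla b),\qquad
f\mathbf e_j=D^2\Big(\frac{q_j^2}2\Big)\nabla(q_jf)-D^2\Big(\frac{q_j^3}6\Big)\nabla f,
\]
and $b$ may be cut off away from the support of $a$.

Let $\Phi_s$ be the flow of $F$ from time $0$. Freezing $F$ on short time intervals shows that $\Phi_{2\pi}$ is a $C^\infty$ limit of elements of $\mathcal G$. Each such element is the period map $\Phi^U_{2\pi}$ of a field $-\nabla_qU$, where $U=\sum\beta_l(s)a_l(q)$ and the $\beta_l$ are bump functions with disjoint supports. Choose $U$ so that $R=\Phi_{2\pi}^{-1}\circ\Phi_{2\pi}^U-\mathrm{id}$ is small in $C^{k+1}$. Let $\beta$ be smooth, equal to $0$ near $s=0$ and to $1$ near $s=2\pi$. The isotopy $\Phi^1_s=\Phi_s\circ(\mathrm{id}+\beta(s)R)$ is generated by a field $F_1$ that is close to $F$ and equals $F$ near both ends. Thus $F_1$ extends periodically and has the same period map as $-\nabla_qU$. Take $\Theta_s=\Phi_s^1\circ(\Phi_s^U)^{-1}$.
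\end{proof}

A \emph{network} is a finite graph with weights $g_{jl}>0$, drawn without crossings in a closed disc, with some vertices, the \emph{terminals}, on the boundary circle. Parallel edges are merged by adding their weights. Each vertex carries a phase $\theta_j\in\T$, and the energy is
\[
E=-\sum_{\text{edges}}g_{jl}\cos(\theta_j-\theta_l).
\]
We measure phases relative to one terminal, the \emph{ground}. Write $q$ for the other terminal phases and $y$ for the remaining phases. A \emph{stable branch} is a smooth map $y=Y(q)$ along which $\nabla_yE=0$ and $D_y^2E>0$. Its \emph{reduced energy} is $E(q,Y(q))$. A function on a product of closed arcs and circles is \emph{realizable} if, up to additive constants, it is a $C^\infty$ limit of reduced energies of networks.

We use two consequences of the implicit function theorem.

\smallskip\noindent
(a) \emph{Penalization.} Suppose $C(q,y)\ge0$ vanishes along a stable branch $Y$ of $C$, and $E_1$ is smooth. For large $M$, the function $MC+E_1$ has a stable branch tending to $Y$, with reduced energy $E_1(q,Y(q))+O(1/M)$ in every $C^k$.

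\smallskip\noindent
(b) \emph{Substitution.} Allow each edge of a network to carry any realizable function of the phase difference across it. Suppose the total energy has a stable branch along which these differences stay in the interiors of the domains of the functions. Then its reduced energy is realizable. To see this, replace each edge by an approximating two-terminal network and eliminate the inner vertices of these networks first. Stable branches persist under small changes of the energy, and two successive eliminations give a stable branch by the Schur complement formula.

\begin{lemma}\label{two}
Every $f\in C^\infty(\T)$ is realizable with two terminals.
\end{lemma}

\begin{proof}
Let $q$ range over an arc, viewed as a real interval, and let $l\in\{0,1\}$. For large $M$, a chain of $M$ edges of weight $M$ has a stable branch on which every phase difference equals $(q-2\pi l)/M$. Up to a constant, its energy tends to $\frac12(q-2\pi l)^2$. Parallel connection gives convex combinations of these two functions. Hence $\frac12(q-\alpha)^2$ is realizable on $[\alpha-1,\alpha+1]$ for each $\alpha\in[0,2\pi]$.

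Let $\mathcal V$ be the closed convex cone of functions realizable on all of $\T$. It contains $-\cos q$ and the constants. If $f\in\mathcal V$, series connection and (b) show that, for large $M$, it also contains
\begin{equation}\label{series}
\min_{|y-\alpha|\le1}\Big[\frac M2(y-\alpha)^2+f(q-y)\Big]=f(q-\alpha)-\frac{f'(q-\alpha)^2}{2M}+O(M^{-2}).
\end{equation}
The expansion holds in every $C^k$. Thus $\mathcal V$ is translation invariant. Since the Fourier coefficients of $f$ decay rapidly,
\[
\sum_{l=1}^{M-1}f(q+2\pi l/M)-\frac M{2\pi}\int_\T f\longrightarrow-f(q)\quad\text{in }C^\infty .
\]
So $\mathcal V$ is a linear space, and it is closed under differentiation. Now \eqref{series} gives $(f')^2\in\mathcal V$, and polarization gives $f_1'f_2'\in\mathcal V$ for $f_1,f_2\in\mathcal V$. By induction, $\mathcal V$ contains all trigonometric polynomials.
\end{proof}

\begin{lemma}\label{many}
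Let $Q$ be a product of closed arcs of length one. Every smooth function $U(q,s)$ on $Q\times\T$ is realizable. The terminals may be placed in any cyclic order in which the terminal with phase $s$, called the clock, is next to the ground.
\end{lemma}

\begin{proof}
By Lemma \ref{two} and (b), edges may carry arbitrary smooth periodic functions. Shifting phases by constants, we may therefore assume that the arcs are centered at $0$. All phases other than $s$ will stay in $(-1,1)$. Their differences stay in $(-2,2)$, so we may also use arbitrary polynomials of these differences.

First ignore crossings. For small $\kappa>0$, the function $b\mapsto\frac12b^2-\kappa\cos(s-b)$ has a nondegenerate minimum, of value $\mu(s)$ say, at a point $b(s)$ that equals $\kappa\sin s+O(\kappa^2)$ in $C^1$. Set $\alpha_1=0$ and $\alpha_2=\pi/2$. Then $\mathbf b(s)=(b(s-\alpha_1),b(s-\alpha_2))$ embeds $\T$ in the plane, so $U$ is the restriction of a smooth function of $(q,\mathbf b)$. Polynomials are dense, and they are spanned by powers of linear forms. It therefore suffices to realize $\sum_lf_l(\ell_l(q,\mathbf b(s)))$, where the $f_l$ are polynomials and the $\ell_l$ are linear forms, scaled to take small values. Introduce vertices with phases $b_1,b_2,y_l$, and put
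\[
C=\sum_{j=1}^2\Big[\tfrac12b_j^2-\kappa\cos(s-\alpha_j-b_j)-\mu(s-\alpha_j)\Big]+\sum_l\big(y_l-\ell_l(q,b_1,b_2)\big)^2 .
\]
The ground has phase $0$, and $2ab=a^2+b^2-(a-b)^2$. Hence $MC+\sum f_l(y_l)$ is a sum of functions of phase differences. By (a), its reduced energy tends to the required function.

It remains to remove crossings. The clock is joined only to the ground, $b_1$ and $b_2$. We draw these three edges so that nothing crosses them, and draw the others with finitely many simple crossings. At each crossing, insert vertices with phases $v_1,\dots,v_4$ on the four half-edges, in cyclic order. Replace the crossing by a planar wheel with these rim vertices and hub $v_0$, carrying the energy
\[
M\sum_{j=1}^4\big[4(v_0-v_j)^2-(v_j-v_{j+1})^2\big],\qquad v_5=v_1 .
\]
Minimizing over $v_0$ leaves exactly $M(v_1-v_3)^2+M(v_2-v_4)^2$. Each old edge has now been divided into segments outside the wheels. Keep its old energy on one segment, and put $M$ times the squared phase difference on the others. By (a), as $M\to\infty$ each rim vertex copies the phase of an endpoint of its old edge. Eliminating the new vertices thus recovers the old energy, up to $O(1/M)$, near the old stable branch. That branch persists, and (b) completes the proof.
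\end{proof}

We can now choose our network. Write $\xi=(q,s)\in[-\frac12,\frac12]^n\times\T$, and take $U$ from Lemma \ref{grad}. For use in Section 5, we also allow finitely many smooth functions $\beta_\nu(\xi)$, each within $\frac14$ of a constant. Apply Lemma \ref{many} to
\[
U(q,s)+\tfrac12\sum_\nu\big(o_\nu-\beta_\nu(\xi)\big)^2 .
\]
The terminals are, in order, the clock $c$, the ground $0$, vertices $1,\dots,n$ with phases $q$, and \emph{outputs} with phases $o_\nu$. Let $S$ be the vertex set of the resulting network. Call $c,0,1,\dots,n$ \emph{slow}, and call all other vertices, including the outputs, \emph{fast}. From now on $y$ denotes the fast phases. Eliminating the $o_\nu$ as well, we obtain a stable branch $y=Y(\xi)$ such that
\begin{equation}\label{design}
U_1(\xi):=E(\xi,Y(\xi))\approx U(\xi)+\text{const},\qquad Y_\nu\approx\beta_\nu ,
\end{equation}
to any desired accuracy in any $C^k$. Put $H(\xi)=D_y^2E(\xi,Y(\xi))>0$.

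Next we drive the network. Add two normal vertices $-$ and $+$, and let $\omega>0$ be small. Join each terminal $j$ to $-$ by an edge of weight $m_j$, where
\[
\sigma m_0=\sigma m_c=\omega^{-2},\qquad \sigma m_1=\dots=\sigma m_n=\omega^{-1}.
\]
The output weights $m_\nu>0$ are arbitrary but independent of $\omega$. Set $m_j=0$ for non-terminals. Join $c$ to $+$ with weight $\omega^{-2}$. The enlarged graph is connected, since a component without slow vertices would give a null vector of $H$.

For $z\in\C^S$, with $z_\pm=0$, define potentials $\phi_j(z)$ by $\phi_-=0$ and Kirchhoff's law
\begin{equation}\label{kirch}
\sum_lg_{jl}\big[\sigma(\phi_j-\phi_l)-\im(\bar z_lz_j)\big]=\omega^{-1}(\delta_{j-}-\delta_{j+}),\qquad j\in S\cup\{\pm\}.
\end{equation}
The network model is
\begin{equation}\label{ode}
\dot z_j=f_j(z):=-i\phi_j(z)z_j+(1-|z_j|^2)z_j,\qquad j\in S .
\end{equation}
Writing $z_j=|z_j|e^{i\theta_j}$, we have $\dot\theta_j=-\phi_j$ and $\phi_+=\phi_c-\omega/\sigma$. Hence
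\begin{equation}\label{phase}
\sigma(\Lambda+\operatorname{diag}m)\dot\theta=-\nabla_\theta E_z+\omega^{-1}\mathbf e_c .
\end{equation}
Here $\Lambda$ is the weighted graph Laplacian on $S$, and $E_z$ is $E$ with $g_{jl}$ replaced by $g_{jl}|z_j||z_l|$.

Let $\Lambda_f$ be the fast block of the matrix on the left of \eqref{phase}. It is independent of $\omega$, and $\Lambda_f\ge\sigma H>0$. Divide each slow row of \eqref{phase} by $\sigma m_j$. At $\omega=0$ the matrix is then block triangular, with diagonal blocks the identity and $\Lambda_f$. So $\dot\theta$ depends smoothly on $\omega$ down to $\omega=0$. Introduce coordinates $(u,\rho)$ by
\[
y=Y(\xi)+\omega^{1/2}u,\qquad |z_j|=1+\omega\rho_j .
\]
Since $\nabla_yE_z=\omega^{1/2}H(\xi)u+O(\omega)$, the system \eqref{ode} becomes
\begin{equation}\label{slowfast}
\begin{gathered}
\dot q=-\omega\nabla_qU_1+O(\omega^{3/2}),\qquad \dot s=\omega+O(\omega^2),\qquad\dot\theta_0=O(\omega^2),\\
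\dot u=-\Lambda_f^{-1}H(\xi)u+O(\omega^{1/2}),\qquad\dot\rho=-2\rho+O(\omega).
\end{gathered}
\end{equation}
Moreover, every $\phi_j$ is $O(\omega^{1/2})$. These estimates hold with all derivatives in $(\xi,u,\rho)$, for bounded $(u,\rho)$.

\section{Analysis of the full model}

We first turn the graph into a film. Fix a small $d\le\min(1,L/2)$, and let
\[
P_-=(-L,-L+d)\times(-\delta,\delta),\qquad P_+=(L-d,L)\times(-\delta,\delta).
\]
Draw the network between these rectangles. Join $c,0,1,\dots,n$ to the top side of $P_-$, from left to right. Join the outputs to prescribed distinct points $p_\nu$ inside its right side, numbered from top to bottom. Join $c$ to the left side of $P_+$. The order of the terminals allows this without crossings.

Thicken the star of each $j\in S$ to a connected open polygon $P_j$, which we call an island. We do this so that the closures of the $P_j$, $j\in S\cup\{\pm\}$, meet only at one point $p_e$ for each edge $e=\{j,l\}$. Near $p_e$, the sets $P_j$ and $P_l$ are sectors, of angles $\alpha_{ej}$ and $\alpha_{el}$. By widening the islands into the faces of the drawing, we make $\bigcup_{j\in S}P_j$ fill as much of the area of $\rec$ as we please.

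Each slow island is made to reach $P_-$ through a triangle with horizontal base, lying in an otherwise empty thin strip above $P_-$. We slide the apexes of these triangles, keeping their order, so that
\begin{equation}\label{apex}
\operatorname{dist}(p_{\{j,-\}},\Sigma_-)\le\omega^3\quad\text{for every slow vertex }j .
\end{equation}
This is the only dependence of the islands on $\omega$. It shears the triangles by a bounded amount, so \emph{the Poincar\'e constants of the islands are bounded independently of $\omega$}.

Choose $r_0$ so that the discs $B(p_e,2r_0)$ are disjoint, lie in $\rec$, and meet the $P_j$ only in the sectors just described. For small $\eta>0$ define
\[
\Omega=\bigcup_jP_j\cup\bigcup_eB(p_e,r_e),\qquad
\Big(\frac1{\alpha_{ej}}+\frac1{\alpha_{el}}\Big)\log\frac{r_0}{r_e}=\frac1{\eta g_e},\qquad I=\frac\eta{2\delta\omega}.
\]
Then $\Omega$ is a film. We normalize $\phi$ to have mean zero on $P_-$. The parameter $\eta$ is chosen last, and \emph{constants in estimates involving $\eta$ may depend on $\omega$ and on all earlier choices}.

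Let $\one_j$ be the indicator function of $P_j$. Define $\chi_j\in H^1(\Omega)$ to equal $\one_j$, except within distance $r_0$ of the points $p_e$ with $e=\{j,l\}$. There, with $r=|x-p_e|$, put
\[
\chi_j=1-\frac{\eta g_e}{\alpha_{ej}}\log\frac{r_0}r\ \text{ in }P_j,\qquad
\chi_j=\frac{\eta g_e}{\alpha_{el}}\log\frac{r_0}r\ \text{ in }P_l
\]
for $r_e<r<r_0$. On $B(p_e,r_e)$, let $\chi_j$ be the common value of these expressions at $r=r_e$. Note that $\chi_j+\chi_l=1$ near $p_e$.

\begin{lemma}\label{neck}
Let $2\le p<\infty$ and $v\in H^1(\Omega)$, and let $v_j$ be the mean of $v$ on $P_j$. Then
\begin{gather}
\norm{\chi_j-\one_j}_p\le C\eta,\qquad\norm{\nabla\chi_j}\le C\eta^{1/2},\qquad\norm{v\nabla\chi_j}\le C\norm v_{H^1},\label{n1}\\
\Big\|v-\sum v_j\one_j\Big\|_p\le C\big(\norm{\nabla v}+\eta\max|v_j|\big).\label{n2}
\end{gather}
For each edge $e=\{j,l\}$,
\begin{equation}\label{n3}
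\Big|\int_{\Omega\cap B(p_e,r_0)}\nabla\chi_j\cdot\nabla v-\eta g_e(v_j-v_l)\Big|\le C\eta\norm{\nabla v}.
\end{equation}
In particular, $|v_j-v_l|\le C\eta^{-1/2}\norm{\nabla v}$.
\end{lemma}

\begin{proof}
The first two bounds follow by integration. For the third, radial integration from $r_0$ shows that the mean of $|v|^2$ on the arc of radius $r\in(r_e,r_0)$ in either sector is at most $C\eta^{-1}\norm v^2_{H^1}$. Multiply this by $\norm{\nabla\chi_j}^2\le C\eta$.

On each $P_j$, \eqref{n2} is the Sobolev-Poincar\'e inequality. On $B=B(p_e,r_e)$, scaling gives
\[
\norm v_{L^p(B)}\le C\big(\norm v_{L^p(B\cap P_j)}+r_e^{2/p}\norm{\nabla v}\big)\le C\big(\norm{\nabla v}+r_e^{2/p}|v_j|\big),
\]
and $r_e$ is exponentially small.

The integral in \eqref{n3} equals $\eta g_e(v_j^{\rm out}-v_j^{\rm in}+v_l^{\rm in}-v_l^{\rm out})$, where these are the means of $v$ on the arcs of radii $r_0$ and $r_e$. By the trace and Poincar\'e inequalities, the outer means differ from $v_j$ and $v_l$ by at most $C\norm{\nabla v}$. The same inequalities on $B$, which are scale invariant for this purpose, bound the difference of the inner means by $C\norm{\nabla v}$.
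\end{proof}

By \eqref{n2}, $\norm v_{10}\le C\norm v_{H^1}$ uniformly in $\eta$. For a symmetric Markov semigroup, a Sobolev inequality with exponent $2\mu/(\mu-2)$ implies an $L^2\to L^\infty$ bound $Ct^{-\mu/4}$ \cite[Theorem 2.4.2]{Da}. Thus $\norm{e^{-t(1+A)}}_{2\to\infty}\le Ct^{-5/8}e^{-t/2}$. Integrating against $t^{-1/4}dt$ gives
\[
\norm v_\infty+\norm v_{H^1}\le C\norm v_\X\quad\text{uniformly in }\eta .
\]

The operator $A$ has $|S|$ eigenvalues of size $O(\eta)$, as we see by testing with the $\chi_j$, $j\in S$. The rest of its spectrum is bounded away from zero. Indeed, by \eqref{n2}, $\norm v\le C\norm{\nabla v}$ if $v$ vanishes on the leads and $v_j=0$ for all $j\in S$. Let $\Pi$ be the spectral projection for the small eigenvalues, and put $e_j=\Pi\chi_j$ for $j\in S$. For $v=(1-\Pi)\chi_j$, the spectral gap and \eqref{n3} give $\norm{\nabla v}^2=\int\nabla\chi_j\cdot\nabla v\le C\eta\norm{\nabla v}$. Therefore
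\begin{equation}\label{ej}
\norm{e_j-\chi_j}_{H^1}\le C\eta,\qquad\norm{e_j}_\infty\le C,\qquad\norm{Ae_j}\le C\eta .
\end{equation}
The $e_j$ form an almost orthogonal basis of the range of $\Pi$. We decompose
\[
\Psi=\sum_{j\in S}z_je_j+\eta^{3/4}w,\qquad\Pi w=0,\qquad\text{and put}\quad Z=\sum_{j\in S}z_j\one_j .
\]

\begin{lemma}\label{reduce}
For $|z_j|\le2$ and $\norm w_\X\le1$, equation \eqref{pde} takes the form
\begin{equation}\label{zw}
\dot z=f(z)+O(\eta^{1/2}),\qquad \dot w=-Aw+(1-\Pi)B(z)w+O(\eta^{1/4}),
\end{equation}
where $f$ is given by \eqref{ode}, the last error is measured in $L^2$, and
\[
B(z)w=-i\sum_j\phi_j(z)\one_jw+(1-|Z|^2)w-2Z\re(\bar Zw)-\frac i\sigma Z\im(\bar Zw).
\]
Moreover, $\Psi=O(\eta^{3/4})$ and $\phi=O(\eta)$ in $L^p(P_-)$ for each $p<\infty$. All these bounds also hold for derivatives of any order in $(z,w)$.
\end{lemma}

\begin{proof}
Put $\Psi_z=\sum z_je_j$ and $W=\eta^{3/4}w$. We have the identity
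\[
j(\Psi)=j(\Psi_z)+\nabla\im(\bar\Psi_zW)+2\im(\bar W\nabla\Psi_z)+j(W).
\]
The last two terms are $O(\eta^{5/4})$ in $L^2$. By \eqref{ej} and the third bound in \eqref{n1}, $j(\Psi_z)=j(\sum z_j\chi_j)+O(\eta)$ in $L^2$. The current $j(\sum z_j\chi_j)$ vanishes away from the necks. Near $p_e$, $e=\{j,l\}$, it equals $\im(\bar z_lz_j)\nabla\chi_j$.

Define $\tilde\phi$ by
\[
\sigma\phi=\sigma\sum_j\phi_j(z)\chi_j+\im(\bar\Psi_zW)+\tilde\phi .
\]
Insert this in \eqref{weak}, whose right side is $\eta\omega^{-1}(v_--v_+)+O(\eta\norm{\nabla v})$. By \eqref{n3}, the terms involving the means $v_j$ cancel exactly because of \eqref{kirch}. What remains is $|\int\nabla\tilde\phi\cdot\nabla v|\le C\eta\norm{\nabla v}$. Hence $\norm{\nabla\tilde\phi}\le C\eta$.

Since $\Psi_z=Z+O(\eta)$ in $L^p$, the normalization of $\phi$ gives $\tilde\phi_-=O(\eta)$. The last assertion of Lemma \ref{neck} then gives $\tilde\phi_j=O(\eta^{1/2})$ for all $j$. By \eqref{n2},
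\[
\phi=\sum_j\big(\phi_j(z)+\sigma^{-1}\tilde\phi_j\big)\one_j+\sigma^{-1}\im(\bar ZW)+O(\eta)\quad\text{in }L^p .
\]
This proves the bounds on $P_-$. Substituting in $\N$, with $\Psi=Z+W+O(\eta)$, we obtain
\begin{equation}\label{Nexp}
\N(\Psi)=\sum_{j\in S}\big(f_j(z)-i\sigma^{-1}\tilde\phi_jz_j\big)e_j+\eta^{3/4}B(z)w+O(\eta)\quad\text{in }L^2 .
\end{equation}
Applying $\Pi$ and $1-\Pi$ gives \eqref{zw}. Finally, every quantity estimated in the statement is a real polynomial of degree at most three in $(z,w)$. By polarization, a bound for such a map on a ball bounds all its derivatives.
\end{proof}

The phase space varies with $\eta$, so we need an invariant manifold theorem with uniform constants. The following is a version of the usual graph transform, cf.\ \cite[Chapter 9]{He}.

\begin{lemma}\label{manifold}
Let $\mathcal A\ge0$ be self-adjoint on a real Hilbert space $\mathcal H$, and put $\mathcal H_1=D((1+\mathcal A)^{3/4})$. Consider
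\[
\dot\xi=R_1(\xi,v),\qquad\dot v=-\mathcal Av+\mathcal B(\xi)v+R_2(\xi,v),
\]
for $\xi\in\R^{n+1}$ and $\norm v_{\mathcal H_1}\le1$. Assume that $\mathcal B:\R^{n+1}\to\mathcal L(\mathcal H)$ has $C^{k+2}$ norm at most $b$, and that $\langle(-\mathcal A+\mathcal B)v,v\rangle\le-\gamma\norm v_{\mathcal H}^2$ with $\gamma>0$. Assume that $(R_1,R_2)$, as a map into $\R^{n+1}\times\mathcal H$, has $C^{k+2}$ norm at most $\tau$.

If $\tau$ is small, there is an invariant graph $v=V(\xi)$ with $\norm V_{C^k}\le C\tau^{1/(k+1)}$ as a map into $\mathcal H_1$. Every solution with small $v(0)$ stays within
\[
Ce^{-t/C}\norm{v(0)-V(\xi(0))}_{\mathcal H_1}
\]
of a solution on the graph. All constants depend only on $n,k,b,\gamma$.
\end{lemma}

\begin{proof}
The semigroup generated by $-\mathcal A+\mathcal B(\xi)$ has norm at most $e^{-\gamma t}$ on $\mathcal H$. By Duhamel's formula, its $\xi$-derivatives are $O(e^{-\gamma t/2})$. The same bounds hold on $\mathcal H_1$, up to a constant. This follows from Duhamel's formula on the last unit time interval and the estimate $\norm{e^{-t\mathcal A}}_{\mathcal H\to\mathcal H_1}\le C(1+t^{-3/4})$.

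Consequently there is a fixed ball $\norm v_{\mathcal H_1}\le c_1$ with the following property. Given $\kappa>0$, for $T$ large and then $\tau$ small, the time-$T$ map $\mathcal S$ is within $\kappa$ of $(\xi,v)\mapsto(\xi,0)$ in $C^{k+1}$ on this ball. Here the singular Gronwall inequality bounds the contribution of $R_1,R_2$ by $C_T\tau$.

Consider functions $V$ bounded by $c_1$, whose derivatives of orders $1$ to $k+1$ are bounded by $1$. For small $\kappa$, the first component of $\mathcal S(\xi,V(\xi))$ is a diffeomorphism of $\R^{n+1}$. Hence $\mathcal S$ maps the graph of $V$ onto the graph of a function $\hat V$ of the same class. If $(\hat\xi,\hat v)=\mathcal S(\xi,v)$, then
\begin{equation}\label{contract}
\|\hat v-\hat V(\hat\xi)\|\le C\kappa\norm{v-V(\xi)}\le\tfrac14\norm{v-V(\xi)} .
\end{equation}
So $V\mapsto\hat V$ is a contraction in the supremum norm. The iterates of $0$ converge to a fixed point $V=O(\tau)$, and interpolation gives the $C^k$ bound. For $0\le t\le T$, the time-$t$ image of the fixed graph lies in the ball and is mapped onto itself by $\mathcal S$. By \eqref{contract} it lies in the graph.

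Finally, let $g$ be the map induced by $\mathcal S$ on the graph. Its inverse has Lipschitz constant at most $2$. Along any orbit $(\xi_l,v_l)$ of $\mathcal S$, we have $|\xi_{l+1}-g(\xi_l)|\le4^{-l}\norm{v_0-V(\xi_0)}$. Hence $g^{-l}(\xi_l)$ converges, and its limit is the initial point of the required solution on the graph.
\end{proof}

We apply this lemma with a large index $k'$ in place of $k$. Replace $w$ by $e^{-i\theta_0}w$. By phase invariance, $\theta_0$ then drops out of \eqref{zw}, and the equation for $w$ gains the term $-i\dot\theta_0w$. Take $v=(u,\rho,w)$ and $\mathcal A=0\oplus0\oplus A$, and use the inner product defined by $\Lambda_f$ for $u$. Let $Z_\xi$ be the value of $Z$ at $u=0$, $\rho=0$, $\theta_0=0$. Put
\begin{gather*}
\mathcal B(\xi)v=\big(-\Lambda_f^{-1}H(\xi)u,\ -2\rho,\ (1-\Pi)B_\xi w\big),\\
B_\xi w=(1-|Z_\xi|^2)w-2Z_\xi\re(\bar Z_\xi w)-\frac i\sigma Z_\xi\im(\bar Z_\xi w).
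\end{gather*}
These operators and their derivatives are bounded independently of $\omega$ and $\eta$. By \eqref{slowfast} and \eqref{zw}, the remaining terms have size $\tau\le C\omega^{1/2}+C_\omega\eta^{1/4}$, with $C$ independent of $\omega$.

We must check that $\gamma$ is also independent of $\omega$. The last two terms of $B_\xi$ contribute $-2\|\re(\bar Z_\xi w)\|^2-\sigma^{-1}\|\im(\bar Z_\xi w)\|^2\le0$ to the quadratic form. The first term is supported in $P_\pm$ and the small discs. Since $(\pi/2d)^2>2$, we have $\int_{P_\pm}|w|^2\le\frac12\int_{P_\pm}|\nabla w|^2$. As $\eta\to0$, the small discs contribute $o(1)\norm w_{H^1}^2$, by the uniform Sobolev inequality. Also, $w$ is orthogonal to the $e_j$, so its means on the islands are $O(\eta)\norm w$. For small $\eta$ it follows that
\[
\re\langle(-A+B_\xi)w,w\rangle\le-\tfrac14\norm{\nabla w}^2\le-\gamma\norm w^2,
\]
where $\gamma$ depends only on the Poincar\'e constants of the islands. These are uniform in $\omega$.

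To define the system for all $q\in\R^n$, cut off $R_1,R_2$ in $q$, and compose $\mathcal B$ with a smooth map of $\R^n$ into the cube, changing nothing for $|q|\le\frac25$. Lemma \ref{manifold} applies when $\omega$ is small and then $\eta$ is small. The graph it gives is periodic in $s$, since the graph transform preserves periodicity. On this graph,
\[
\dot\xi=\omega\big[(-\nabla_qU_1,1)+O(\omega^{1/2})+O(\eta^{1/2})\big]\quad\text{in }C^{k'}.
\]
By \eqref{design} and Lemma \ref{grad}, in the coordinates $(X,s)$ the bracket is as close to $(F,1)$ in $C^k$ as we wish. Finally, $\norm{\Psi-Z}=O(\eta^{3/4})$, and $|Z|=1+O(\omega)$ on the islands. Restoring $\Gamma$, we have proved the following.

\begin{thm}\label{main}
Fix $L,K,\delta,\Gamma,\sigma>0$ with $\delta<K$. Let $F$ be a smooth vector field on $\R^n$, depending smoothly on $s\in\T$. Let $D\subset\R^n$ be bounded and open, and let $k\ge1$ and $\e>0$. Then there are a film $\Omega\subset\rec$, a constant current $I>0$, a number $\omega>0$, and a $C^k$ family of states $\Psi_{X,s}\in\X$ that embeds $\bar D\times\T$ in the phase space modulo phase rotations, with the following properties.

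\smallskip\noindent
{\rm(i)} The family is locally invariant under \eqref{tdgl}--\eqref{bc}, and the flow on it is
\begin{equation}\label{reduced}
\dot X=\omega\tilde F(X,s),\qquad\dot s=\omega\kappa(X,s),\qquad\|\tilde F-F\|_{C^k}+\norm{\kappa-1}_{C^k}<\e .
\end{equation}
{\rm(ii)} Every compact asymptotically stable invariant set of \eqref{reduced} in $D\times\T$ is asymptotically stable for \eqref{tdgl}--\eqref{bc} in $\X$, modulo phase rotations. Each solution starting near it converges exponentially to a solution in the family.

\smallskip\noindent
{\rm(iii)} For every $(X,s)$, the set of points of $\Omega$ at which $\big||\Psi_{X,s}|^2-\Gamma\big|<\e$ has area greater than $|\rec|-\e$.
\end{thm}

\section{Vortex formation}

We now use the outputs, which have so far been arbitrary. Each neck attached to $P_-$ acts there as a point source for the order parameter, and the phase of the source is that of the adjoining island.

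Let $A_-$ be $-\Delta$ on $P_-$, with Dirichlet condition on $\Sigma_-$ and Neumann condition elsewhere. Its eigenvalues exceed $2$. Let $\mathcal K(t,x,p)$ be the kernel of $e^{-t(A_--1)}$, and let $G=\int_0^\infty\mathcal K\,dt$ be the Green's function of $A_--1$. Fix a closed disc $\mathcal W\subset P_-$ with center $x_0$. Reflection for small $t$, and the eigenfunction expansion for large $t$, give
\begin{equation}\label{heat}
\norm{\mathcal K(t,\cdot,p)}_{C^l(\mathcal W)}\le C_le^{-t}\operatorname{dist}(p,\Sigma_-),\qquad t>0,\ p\in\partial P_- .
\end{equation}
Write $\Psi_\xi$ for the state on the invariant manifold with $\theta_0=0$.

\begin{lemma}\label{profile}
Given $k$, if $k'$ is large enough, then
\[
\lim_{\omega\to0}\limsup_{\eta\to0}\Big\|\eta^{-1}\Psi_\xi(x)-\sum_\nu m_\nu e^{iY_\nu(\xi)}G(x,p_\nu)\Big\|_{C^k}=0 .
\]
The norm is taken jointly in $x\in\mathcal W$ and in $\xi$ with $X\in\bar D$.
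\end{lemma}

\begin{proof}
By \eqref{normal}, orbits on the manifold starting in $|X|\le\frac18$ remain there for all negative times. They therefore solve the original equation for $t\le0$.

Let $v$ be a normalized eigenfunction of $A_-$ with eigenvalue $\lambda$. We take it to be a product of a sine and a cosine, and extend it to the plane by the same formula. Then $\norm v_{C^1}\le C\lambda^{1/2}$. Along a backward orbit put
\[
b(t)=\eta^{-1}\int_\Omega(\Psi-Z)v\chi_-=\eta^{-1}\int_{P_-}\Psi v+O(\eta^{3/4}).
\]
Write $p_j$ for the point at which $P_j$ touches $P_-$. We have $\norm{\nabla\Psi}=O(\eta^{1/2})$, and $|x-p_j||\nabla\chi_-|\le C\eta$ near $p_j$. Thus \eqref{n1} and \eqref{n3} give
\[
\int_\Omega\nabla\Psi\cdot\nabla(v\chi_-)=\lambda\int_{P_-}\Psi v-\eta\sum_jm_jz_jv(p_j)+O(\eta^{3/2}\lambda^{1/2}).
\]
By \eqref{zw} and \eqref{Nexp}, $\norm{\N(\Psi)-Z_t}=O(\eta^{1/2})$. By Lemma \ref{reduce}, $\N(\Psi)=\Psi+O(\eta^{7/4})$ in $L^2(P_-)$. Using \eqref{n1} again, we get
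\[
\int_\Omega(\N(\Psi)-Z_t)v\chi_-=\int_{P_-}\Psi v+O(\eta^{3/2}).
\]
Hence
\[
\dot b=-(\lambda-1)b+\sum_jm_jz_jv(p_j)+O(\eta^{1/2}\lambda).
\]
Since $b$ is bounded for $t\le0$, we may integrate from $-\infty$. Define
\[
\psi_\xi(x)=\sum_jm_j\int_0^\infty\mathcal K(t,x,p_j)\,z_j(-t)\,dt,
\]
where $z(t)$ is taken along the orbit through $\Psi_\xi$. We have shown that all eigenfunction coefficients of $\eta^{-1}\Psi_\xi-\psi_\xi$ are $O(\eta^{1/2})$, uniformly. As $\sum\lambda^{-2}<\infty$, this difference is $O(\eta^{1/2})$ in $H^{-2}_{\rm loc}(P_-)$, uniformly in $\xi$.

To improve the norm, note that inside $P_-$
\begin{gather*}
\Delta\Psi_\xi=\dot\xi\cdot\nabla_\xi\Psi_\xi+i(\dot\theta_0+\phi)\Psi_\xi-(1-|\Psi_\xi|^2)\Psi_\xi,\\
\sigma\Delta\phi=\im(\bar\Psi_\xi\Delta\Psi_\xi).
\end{gather*}
The $L^p(P_-)$ bounds of Lemma \ref{reduce} hold with $k'$ derivatives in $\xi$. Each application of interior elliptic estimates gains two derivatives in $x$ and costs one in $\xi$. Thus for any $l$, if $k'$ is large, $\eta^{-1}\Psi_\xi$ is locally $O(\eta^{-1/4})$ in $C^l$, jointly in $(x,\xi)$.

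The vector field on the manifold is $O(\omega)$ in $C^{k'}$. So $\xi(-t)-\xi$ and $\theta_0(-t)$ are $O(\omega te^{C\omega t})$ in $C^l$. By \eqref{heat}, $\psi_\xi$ is then locally bounded in $C^l$ for small $\omega$. After multiplication by a cutoff in $(x,\xi)$, the difference $\eta^{-1}\Psi_\xi-\psi_\xi$ is $O(\eta^{1/2})$ in $H^{-2}$ and $O(\eta^{-1/4})$ in $H^l$. It is therefore $O(\eta^{1/8})$ in $H^{(l-2)/2}$, which embeds in $C^k$ for large $l$.

It remains to let $\omega\to0$ in $\psi_\xi$. By \eqref{apex} and \eqref{heat}, the slow vertices contribute $O(\omega^{-2}\omega^3)$. For an output, $z_\nu(-t)-e^{iY_\nu(\xi)}$ is $O((\omega^{1/2}+\omega t)e^{C\omega t})$ in $C^k$. Integration against \eqref{heat} finishes the proof.
\end{proof}

Next we show that these point sources can produce any harmonic profile, by the duality argument of Lax and Malgrange. Let $\ell$ be the open right side of $P_-$. We claim that the span of $\{G(\cdot,p):p\in\ell\}$ approximates in $L^2(\mathcal W)$ every solution of $\Delta\psi+\psi=0$ in the plane.

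Suppose $f\in L^2(\mathcal W)$ annihilates this span. Then $v=(A_--1)^{-1}f$ has zero Cauchy data on $\ell$. By unique continuation, $v$ vanishes on the connected set $P_-\setminus\mathcal W$. Thus $\int f\psi=-\int v(\Delta\psi+\psi)=0$, which proves the claim. By interior estimates, the approximation holds in every $C^k$ on smaller discs.

Now let
\begin{equation}\label{harm}
P(\zeta;X)=\sum_{l=0}^{l_0}\big(c_l(X)\zeta^l+c_l'(X)\bar\zeta^{\,l}\big),\qquad\zeta\in\C,\ |\zeta|\le1,
\end{equation}
be any harmonic polynomial with smooth complex coefficients. In polar coordinates about $x_0$, the Bessel solution $2^ll!\,r_*^{-l}J_l(r)e^{il\vartheta}$, evaluated at $x_0+r_*\zeta$, tends to $\zeta^l$ in $C^\infty$ as $r_*\to0$. Fix a small $r_*$. By the claim, $P$ is then as close as we wish, in $C^k$, to a finite sum
\[
\sum_pc_p(\xi)\,G(x_0+r_*\zeta,p),\qquad p\in\ell,
\]
with smooth coefficients $c_p$.

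The map $(\beta,\beta')\mapsto1+e^{i\beta}+e^{i\beta'}$ is a diffeomorphism from a neighborhood of $(2\pi/3,-2\pi/3)$ onto a neighborhood of $0$. So, for a large constant $m$, we can write
\[
c_p(\xi)=m\big(1+e^{i\beta(\xi)}+e^{i\beta'(\xi)}\big),
\]
with smooth phases within $\frac14$ of constants. We assign to $p$ three outputs of weight $m$, with target phases $0,\beta,\beta'$, attached at three distinct points of $\ell$ very close to $p$.

The choices are made in this order: $U$ and $\Theta$, the width $d$, the radius $r_*$ and the outputs, the network, the islands, $\omega$, and $\eta$. None of them depends on a later one, apart from the sliding in \eqref{apex}. Combining \eqref{design} with Lemma \ref{profile} gives the following.

\begin{thm}\label{shape}
For any profile \eqref{harm}, the film in Theorem \ref{main} can be chosen to contain a disc $\{x_0+r_*\zeta:|\zeta|\le1\}$ such that, for some constant $\eta>0$,
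\[
\norm{\eta^{-1}\Psi_{X,s}(x_0+r_*\zeta)-P(\zeta;X)}_{C^k}<\e
\]
jointly in $(\zeta,X,s)$.
\end{thm}

In particular, we may use the vortices themselves as coordinates. Let $\mathcal C_N$ be the set of $N$-tuples of distinct points of the open unit disc.

\begin{thm}\label{law}
Fix $L,K,\delta,\Gamma,\sigma$ as above, and degrees $d_1,\dots,d_N\in\{\pm1\}$. Let $F(a,s)$ be a smooth vector field on $\mathcal C_N$, periodic in $s$. Let $D\Subset\mathcal C_N$ be open, and let $k\ge1$ and $\e>0$. Then there are a film, a constant current, and a family $\Psi_{a,s}$, $(a,s)\in\bar D\times\T$, with all the properties of Theorem \ref{main}, such that $\Psi_{a,s}$ has a nondegenerate zero of degree $d_j$ exactly at $x_0+r_*a_j$, for $j=1,\dots,N$. These vortices obey the closed motion law
\begin{equation}\label{motion}
\dot a=\omega\tilde F(a,s),\qquad\dot s=\omega\kappa(a,s),\qquad\|\tilde F-F\|_{C^k}+\norm{\kappa-1}_{C^k}<\e,
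\end{equation}
for as long as $a$ remains in $D$. If all the degrees are equal, there are no other zeros in the disc $|x-x_0|\le r_*$.
\end{thm}

\begin{proof}
For $X\in\C^N$, put $Q_\pm(\zeta)=\prod_{d_j=\pm1}(\zeta-X_j)$. If the degrees are equal, take $P=Q_+$ or $P=\overline{Q_-}$. Otherwise take $P=Q_+Q_-^2+\overline{Q_-Q_+^2}$. For $X\in\mathcal C_N$, each $X_j$ is a nondegenerate zero of $P$ of degree $d_j$. In the first case these are the only zeros.

Apply Theorem \ref{shape} on a slightly larger set than $D$, with $k+1$ in place of $k$ and a smaller tolerance. By the implicit function theorem, the zeros persist at points $a_j(X,s)$ that are $C^{k+1}$-close to $X_j$. By compactness, no new zeros appear in the case of equal degrees. The map $(X,s)\mapsto(a,s)$ is a change of coordinates close to the identity, and it transforms \eqref{reduced} into \eqref{motion}.
\end{proof}

We give three examples. In each, the return map to $s=0$ is $C^1$-close to the period map of $F$. We use the fact that locally maximal hyperbolic sets persist, up to topological conjugacy, under such perturbations \cite[Chapter 18]{KH}.

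\medskip\noindent
{\bf Case 1: A chaotic vortex.} Take $N=1$. There is an orientation-preserving embedding of a disc into its interior with a nontrivial hyperbolic attractor \cite{Pl}. It is isotopic to the inclusion, so it is the period map of some $F$; after scaling, the isotopy stays in $D$. By Theorem \ref{law} and property (ii), the system \eqref{tdgl}--\eqref{bc} has an attractor with positive topological entropy and an open basin in $\X$. The positions of a single kinematic vortex at successive returns lie on a Plykin attractor. In the same way, Theorem \ref{main} gives hyperbolic attractors of arbitrarily large dimension.

\medskip\noindent
{\bf Case 2: Braids.} Let $a^*(s)$ be any smooth closed curve in $\mathcal C_N$, and take $F=(a^*)'(s)-(a-a^*(s))$. This field has an attracting hyperbolic periodic orbit. So the film has an asymptotically stable state, periodic up to a phase, whose vortices follow $a^*$ as closely as we wish. Every braid arises in this way, once it is repeated until each strand returns to its starting point.

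\medskip\noindent
{\bf Case 3: Unpredictable pair creation.} Take $n=2$, and let the period map of $F$ have a horseshoe whose two pieces lie in $\{X_1<0\}$ and $\{0<X_1<1\}$. In Theorem \ref{shape} take
\[
P=\re\zeta+i\big(X_1+\re(\zeta^2)\big).
\]
For $X_1<0$ there are no zeros. For $0<X_1<1$ there are exactly two, at $\pm i\sqrt{X_1}$, and they are nondegenerate with opposite degrees. Hence one film, at one current, has for every bi-infinite sequence of zeros and ones a solution with the following property. At its $l$-th return, the disc contains a vortex/anti-vortex pair if the $l$-th symbol is one, and no vortex if it is zero.

\section{Discussion}

When $I=0$, the Ginzburg-Landau energy is a Lyapunov function for \eqref{tdgl}--\eqref{bc}, and none of this behavior is possible. Our results show that a constant current removes every restriction of this kind, although the material is homogeneous and the equations are fixed. They also show that the motion law of kinematic vortices has no general form independent of the sample: after rescaling, the laws that occur are dense among all smooth ones.

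The construction has limits. The film depends on the desired dynamics, its necks are exponentially narrow, and the stability we obtain is local. Although the film as a whole is far from the normal state, the prescribed vortices move near a lead, where $|\Psi|$ is small. It remains open whether the uncut rectangle of \cite{HRS} has a strange attractor, and whether vortices surrounded by a fully superconducting region can be steered with the same freedom.

\end{document}
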